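\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}

\title{Local times and level sets of the $\alpha$-Wilton\\ and $\alpha$-Brjuno functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the values of the Wilton and Brjuno functions attached to $\alpha$-continued fractions are distributed. For every $\alpha\in(0,1]$ both functions have a jointly H\"older continuous local time, so their distributions have bounded H\"older densities. Their graphs have Hausdorff dimension $3/2$. Every level set has dimension at most $1/2$, with equality wherever the density is positive; for the Wilton function this covers all levels outside a closed set of dimension less than one. Unlike the BMO property, which Bakhtawar, Carminati and Lee linked to matching, these properties require no condition on $\alpha$. The proof rests on a counting and equidistribution theorem for the expansions that follow a given curve.
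\end{abstract}

\section{Introduction}

For $0<\alpha\le1$ let $A_\alpha(x)=|1/x-\lfloor 1/x+1-\alpha\rfloor|$ be the $\alpha$-continued fraction map of Nakada \cite{Na}. Given an irrational $x$, put $x_0=|x-\lfloor x+1-\max(\alpha,1-\alpha)\rfloor|$ and $x_j=A_\alpha^j(x_0)$. The \emph{$\alpha$-Wilton} and \emph{$\alpha$-Brjuno functions} are the $1$-periodic functions
\[
W_\alpha(x)=\sum_{j\ge0}(-1)^jx_0\cdots x_{j-1}\log\frac1{x_j},\qquad
B_\alpha(x)=\sum_{j\ge0}x_0\cdots x_{j-1}\log\frac1{x_j},
\]
defined wherever the series converge. The function $W_1$ comes from Wilton's work on the series $\sum\tau(n)\sin(2\pi nx)/n$, where $\tau$ is the divisor function \cite{Wi}. The function $B_1$ controls the size of Siegel disks \cite{Yo}. Both are unbounded on every interval.

Their regularity has mostly been measured through averages. Marmi, Moussa and Yoccoz \cite{MMY} brought the space BMO into the subject, and Lee, Marmi, Petrykiewicz and Schindler \cite{LMPS} studied it for $W_\alpha$. Bakhtawar, Carminati and Lee \cite{BCL} proved that $W_\alpha\in\mathrm{BMO}$ for $\frac{3-\sqrt5}2\le\alpha\le\frac{\sqrt5-1}2$. They also used matching to find parameters outside this interval, accumulating at both of its ends, where the property fails. Jaffard and Martin \cite{JM} carried out the multifractal analysis of $B_1$, whose local exponent in the mean is $1/2$ almost everywhere.

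Such results bound the oscillation of a function. They do not say how often it comes back to a given value, and much less is known about this. For Wilton's trigonometric series, which gives the limit law of certain cotangent sums, the distribution function is continuous and strictly increasing \cite{MR,Be}. Bettin and Drappeau \cite{BD} proved the absence of atoms for a wide class of quantum modular forms, to which $B_1$ is closely related. We have found no result in the literature that gives a density for $W_\alpha$ or $B_\alpha$, or the dimension of a level set.

Our main theorem provides a \emph{local time}, in the sense of \cite{GH}, for all parameters. We write $|E|$ for Lebesgue measure.

\begin{thm}\label{main}
Let $\alpha\in(0,1]$ and let $F$ be $W_\alpha$ or $B_\alpha$. There is a bounded, jointly H\"older continuous function $L:\R\times[0,1]\to[0,\infty)$ such that
\[
|\{x\in[0,t]:F(x)\in E\}|=\int_EL(c,t)\,dc
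\]
for every $t\in[0,1]$ and every Borel set $E\subset\R$.
\end{thm}

The proof also gives the dimensions of the graph and of its slices. They are those of a Brownian path.

\begin{thm}\label{dim}
Let $\alpha$, $F$ and $L$ be as above.
\begin{enumerate}
\item[\rm(i)] The graph of $F$ has Hausdorff dimension $3/2$.
\item[\rm(ii)] For every $C^2$ function $g$ one has $\dim_H\{x:F(x)=g(x)\}\le1/2$.
\item[\rm(iii)] If $L(c,1)>0$, then $\dim_H\{x:F(x)=c\}=1/2$.
\item[\rm(iv)] For $F=W_\alpha$, the closed set $\{c\in\R:L(c,1)=0\}$ has Hausdorff dimension less than $1$.
\end{enumerate}
\end{thm}

We do not obtain an explicit H\"older exponent, and we do not know whether the set in (iv) is empty.

The closest earlier work concerns Weierstrass-type and self-affine graphs. For their dimension see Ledrappier \cite{Le}, Ren and Shen \cite{RS}, and the recent theory of non-linear planar systems of Li, Pan, Tong and Xu \cite{LPTX}. Square-integrable local times for randomized Weierstrass functions were obtained by Romanowska \cite{Ro}. Bounds valid for \emph{every} slice of a self-similar set are due to Shmerkin \cite{Sh} and Wu \cite{Wu}. A bounded density is a finer property than any statement about dimension. In addition, our system is non-linear, has infinitely many branches and is in general not Markov.

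The strategy is to renormalize a level line along all the expansions that stay close to it, and to show that the resulting curves equidistribute (Section \ref{count}). We follow the three stages of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}: positive dimension, a bootstrap by Bourgain's projection theorem, and a final $L^2$ estimate. Linearizing at small scales in order to gain entropy is an idea we take from \cite{BHR}. Proposition \ref{dual} adapts Kaufman's double counting, and \eqref{L2} is a form of the classical $L^2$ bound for projections. The difficulty specific to our problem is that the available steps depend on the curve and form only a thin set of words. We overcome it by comparing the count of forward steps with a dual count of backward steps. The projection theorem is the only deep result that we quote.

\section{Notations and preliminary results}

\subsection{Words and cylinders}

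Fix $\alpha$; implied constants may depend on it. We use the unfolded map
\[
T(x)=1/|x|-\lfloor1/|x|+1-\alpha\rfloor\quad\text{on }I=[\alpha-1,\alpha).
\]
Fix $\chi=-1$ for $W_\alpha$ or $\chi=1$ for $B_\alpha$, and put
\[
f(x)=\sum_{j\ge0}\chi^j\,|x\cdot Tx\cdots T^{j-1}x|\,\log\frac1{|T^jx|}.
\]
The periodic extension of $f$ is $F(x)$ if $\alpha\ge1/2$ and $F(-x)$ otherwise \cite[\S2.2]{BCL}. It therefore suffices to treat $f$.

A \emph{letter} $(\epsilon,a)$ labels the inverse branch $\xi\mapsto\epsilon/(a+\xi)$ of $T$. Its \emph{digit} $a$ is at least $1$, and at least $2$ if $\epsilon=-1$. A \emph{word} is a string $u$ of $|u|$ letters whose cylinder $I_u$ has non-empty interior. We ignore the countably many points that are rational or lie in a degenerate cylinder. Subwords of words are words, and the notation $uv$ presupposes that $uv$ is a word.

Let $Y_u=T^{|u|}I_u$, and let $M_u$ be the composition of the branches of $u$. It is an integral M\"obius map of determinant $\pm1$, with denominator
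\[
\ell_u(\xi)=q_u+q'_u\xi,\qquad 0\le q'_u\le q_u .
\]
Put $x_u=M_u(0)$ and $y_u=q_u'/q_u$. We have $|M_u'|=\ell_u^{-2}$ and $\ell_{uv}=\ell_v\cdot(\ell_u\circ M_v)$. The numbers $q_u$ do not decrease along prefixes. They grow at least exponentially in $|u|$, because $1/\ell_u(T^{|u|}x)=|x\cdots T^{|u|-1}x|$ on $I_u$.

Let $D=[\alpha/2-1,2]$. Each $M_u$ maps $(-1,\infty)$ into itself, and $\ell_u\asymp q_u$ on compact subsets of this half-line. The interval $M_u(D)$ meets $I$ and has length $O(q_u^{-2})$. Hence $M_u(D)\subset D$ for all but finitely many $u$, and all the $M_u(D)$ lie in one compact interval $D'\subset(-1,\infty)$. It follows that
\begin{equation}\label{mult}
q_{uv}\asymp q_uq_v,\qquad |x_{uv}-x_u|\ll q_u^{-2},\qquad |y_{uv}-y_v|\ll q_v^{-2}.
\end{equation}

\begin{lem}\label{farey}
Let $J$ be an interval of length $Q^{-2}$. There are $O(\log 2Q)$ words with $Q/2<q_u\le Q$ and $x_u\in J$. The same holds with $y_u$ in place of $x_u$. In particular, there are $O(Q^2\log2Q)$ words with $q_u\le Q$.
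\end{lem}

\begin{proof}
Distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart. Each of $x_u$ and $y_u$ determines $M_u$ up to $O(1)$ choices, since the determinant is $\pm1$, $0\le q'_u\le q_u$, and $x_u$ is bounded.

It remains to bound the number of words that share one map $M$. None of them is a prefix of another, so their cylinders are disjoint intervals. The endpoints have the form $M_v(\alpha)$ or $M_v(\alpha-1)$ with $v$ a prefix, and $|x_v-M(0)|\ll q_v^{-2}$. By the first paragraph there are $O(1)$ such maps $M_v$ in each dyadic range of $q_v$.
\end{proof}

Let $\ell_{(j)}$ be the linear form of the word obtained by deleting the first $j$ letters of $u$. Summing the first $|u|$ terms of the series gives
\begin{equation}\label{fe}
f\circ M_u=R_u+\chi^{|u|}\frac f{\ell_u}\ \text{ on }Y_u,\qquad
R_u=\sum_{j<|u|}\chi^j\,\frac{\ell_{(j)}}{\ell_u}\log\frac{\ell_{(j)}}{\ell_{(j+1)}} .
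\end{equation}

\begin{lem}\label{R}
On compact subsets of $\{\Re\xi>-1\}$ one has $|R_u|\ll\log2q_u$ and $|R_u^{(k)}|\ll_k1/q_u$ for $k\ge1$. Moreover $f\in L^p(I)$ for all $p<\infty$.
\end{lem}

\begin{proof}
Write $q_{(j)}=\ell_{(j)}(0)$. The ratios $\ell_{(j)}/\ell_u$ decay exponentially in $j$, which gives the first bound. Next,
\[
\Big|\Big(\frac{\ell_{(j)}}{\ell_u}\Big)'\Big|\ll\frac1{q_uq_{(j)}},\qquad
\Big(\log\frac{\ell_{(j)}}{\ell_{(j+1)}}\Big)'=\frac{\pm1}{\ell_{(j)}\ell_{(j+1)}} .
\]
So $q_u|R_u'|\ll\sum_j\big(\log(2q_{(j)})/q_{(j)}+1/q_{(j+1)}\big)\ll1$. Cauchy's estimates give the higher derivatives.

For $p\ge2$, the $j$th term of $f$ has $L^p$ norm $\ll_p(\sum_{|u|=j}q_u^{-p-2})^{1/p}$. This decays exponentially, because $\sum_uq_u^{-3}<\infty$.
\end{proof}

\subsection{Renormalization of curves}

A \emph{curve} is a function $g\in C^2(D)$, with $C^2$ norm $\|g\|$. We extend it beyond $D$ by its quadratic Taylor polynomials at the endpoints. Its renormalization along $u$ is the curve
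\[
g^u=\chi^{|u|}\ell_u\cdot(g\circ M_u-R_u).
\]
One has $(g^u)^v=g^{uv}$ on $D\cap M_v^{-1}D$, a set which contains $Y_{uv}$. By \eqref{fe},
\begin{equation}\label{ren}
f-g^u=\chi^{|u|}\ell_u\cdot(f-g)\circ M_u\quad\text{on }Y_u.
\end{equation}
The renormalizations $c^u$ of the constants $c\in\R$ form the \emph{pencil} of $u$. They are analytic on $(-1,\infty)$ and differ by multiples of $\ell_u$.

\begin{lem}\label{curve}
Let $K\ge1$.
\begin{enumerate}
\item[\rm(i)] Let $x\in D$, and let $p$ be the member of the pencil of $u$ with $p(x)=g^u(x)$. Then $\|g^u-p\|\ll\|g\|/q_u$, and $|p^{(k)}|\ll_k1+|p(x)|$ on $D$. In particular $\|g^u\|\ll1+|g^u(x)|+\|g\|/q_u$.
\item[\rm(ii)] If $\|g\|,\|g^{uv}\|\le K$, then $\|g^u\|,\|(g^u)^v\|\ll K+\log q_v$.
\item[\rm(iii)] If $\|g\|\le K$, then only $O(K)$ letters satisfy $\|g^{(\epsilon,a)}\|\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), we have $p=c^u$ with $c=g(M_ux)$. Thus
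\[
g^u-p=\pm\ell_u\cdot(g\circ M_u-c),\qquad p=p(x)\,\ell_u/\ell_u(x)\mp\ell_u\cdot(R_u-R_u(x)),
\]
and Lemma \ref{R} applies.

For (ii), take $\xi\in Y_{uv}$. Then $g^u(M_v\xi)=R_v(\xi)\pm g^{uv}(\xi)/\ell_v(\xi)$, and we use (i) twice.

In (iii), evaluation at $0$ gives $|\log a-g(0)|\ll K/a$. So either $a\ll K$ or $|a-e^{g(0)}|\ll K$.
\end{proof}

Exactly one member of the pencil of $u$ passes through a given point $P=(x,z)$. Its slope there is
\begin{equation}\label{slope}
S_u(P)=\frac{y_uz}{1+y_ux}-\chi^{|u|}\ell_u(x)R_u'(x),
\end{equation}
which is $O(1+|z|)$ for $x\in D'$. The map $G_u(x,z)=(M_ux,\,R_u(x)+\chi^{|u|}z/\ell_u(x))$ carries the graph of $g^u$ into the graph of $g$. Differentiating the definition of $g^u$ gives
\begin{equation}\label{coc}
(g^u)'(x)=S_u(x,g^u(x))\pm\frac{g'(M_ux)}{\ell_u(x)},\qquad
S_{uv}(P)=S_v(P)\pm\frac{S_u(G_vP)}{\ell_v(x)},
\end{equation}
where the last sign depends only on $v$.

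The next lemma says that a pencil remembers the end of its word. It is proved in the Appendix.

\begin{lem}\label{sep}
There are integers $m_0,C_0\ge2$ with the following property. Let $u,u'$ be words whose digits are at most $A$, where $A\ge2$. Let $v$ be their longest common suffix, and assume $|u|,|u'|\ge|v|+2$. If $p$ and $\tilde p$ belong to the pencils of $u$ and $u'$, then
\[
\max_{2\le j\le m_0}|(p-\tilde p)^{(j)}(x)|\ge(Aq_v)^{-C_0}\qquad\text{for all }x\in D.
\]
\end{lem}

\subsection{Entropy and projections}

We often argue along a sequence $\delta\to0$ and pass to subsequences freely; all objects may depend on $\delta$. The notation $X\la Y$ means $X\le\delta^{-o(1)}Y$, uniformly in the words considered, and $X\approx Y$ means $X\la Y\la X$. A word has \emph{size} $t$ if $q_u\approx\delta^{-t}$. For real $X$ we put $[X]_r=\lfloor\delta^{-r}X\rfloor$. Sizes and resolutions $r$ are always rational.

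\begin{lem}\label{reg}
Let $\Omega$ be a finite set with $|\Omega|\le\delta^{-O(1)}$, carrying countably many maps. One can replace $\Omega$ by a subset of cardinality $\approx|\Omega|$ so that the following holds. For each finite tuple $X$ of these maps, there is a number $\HH(X)$ such that all non-empty fibres of $X$ have cardinality $\approx\delta^{\HH(X)}|\Omega|$.
\end{lem}

\begin{proof}
Consider $k$ tuples. Sort the points by the dyadic sizes $2^{n_1},\dots,2^{n_k}$ of their $k$ fibres, and keep the largest class. It has at least $|\Omega|/M$ points, with $M=O(\log(1/\delta))^k$. Now repeatedly delete any fibre of the $i$th tuple that retains fewer than $2^{n_i}/(2kM)$ points. This removes at most $|\Omega|/(2M)$ points in total. Finally let $k\to\infty$ slowly and pass to a subsequence.
\end{proof}

We call the resulting set \emph{regular}. A further application of the lemma does not change the numbers $\HH(X)$ already defined, so we assume regularity for every variable that occurs below.

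Put $\HH(X\mid Y)=\HH(X,Y)-\HH(Y)$. On every fibre of $Y$, the variable $X$ takes $\approx\delta^{-\HH(X\mid Y)}$ values, each with frequency $\approx\delta^{\HH(X\mid Y)}$. Also, $\HH$ is the limit of Shannon entropy divided by $\log(1/\delta)$, for the uniform measure on $\Omega$. It therefore obeys the usual entropy inequalities. We say that $Y$ \emph{determines} $X$ if $\HH(X\mid Y)=0$.

We write $\mathcal N_\delta$ for the $\delta$-covering number, and use Bourgain's theorem \cite{Bo} in the form given by He \cite[Theorem 1]{He}.

\begin{thm}\label{bourgain}
Given $0<d<2$ and $\beta>0$, there is $\eps_0>0$ such that the following holds for small $\delta$. Let $A$ be a subset of the unit disc, and let $\mu$ be a probability measure on the lines through $0$. Assume that $\mathcal N_\delta(A)\ge\delta^{-d+\eps_0}$. Assume also that, for all discs $B$ and all arcs $B'$ of radius $r\ge\delta$,
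\[
\mathcal N_\delta(A\cap B)\le\delta^{-\eps_0}r^\beta\mathcal N_\delta(A),\qquad\mu(B')\le\delta^{-\eps_0}r^\beta .
\]
Then there is a set of lines $V$, of $\mu$-measure at least $1-\delta^{\eps_0}$, for which the orthogonal projection $\pi_V$ satisfies $\mathcal N_\delta(\pi_VA')\ge\delta^{-d/2-\eps_0}$ whenever $A'\subset A$ and $\mathcal N_\delta(A')\ge\delta^{\eps_0}\mathcal N_\delta(A)$.
\end{thm}

\section{Behaviour of the expansions that follow a curve}\label{count}

We count words in two dual ways:
\begin{align*}
N(Q,K)&=\sup_{\|g\|\le K}\#\{u:q_u\le Q,\ \|g^u\|\le K\},\\
N^*(Q,K)&=\sup_{x\in D,\ |z|\le K,\ S\in\R}\#\{u:q_u\le Q,\ |S_u(x,z)-S|\le K/q_u\}.
\end{align*}
The first quantity counts the ways of continuing an expansion along a curve. The second counts the ways of arriving at a point with a given slope. Put
\[
\lambda=\max\Big(1,\ \lim_{\eta\to0}\limsup_{Q\to\infty}\frac{\log N(Q,Q^\eta)}{\log Q}\Big),
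\]
and define $\lambda^*$ from $N^*$ in the same way. If $K\la1$ and $1\le Q\le\delta^{-O(1)}$, then $N(Q,K)\la Q^\lambda$ and $N^*(Q,K)\la Q^{\lambda^*}$.

\begin{dfn}
An \emph{extremal family of size $n$} consists of a curve $g_0$ with $\|g_0\|\la1$ and a set $\Omega$ of $\approx\delta^{-\lambda n}$ words $w$ of size $n$ with $\|g_0^w\|\la1$.
\end{dfn}

Such families exist if $\lambda>1$. Replacing $\delta$ by a power of itself rescales their size.

Large digits are rare in an extremal family. To see this, split a word at a digit $a\ge\delta^{-\eps}$ and apply Lemma \ref{curve}(ii),(iii). There are $\la1$ choices for that letter, hence $\la\delta^{-\lambda(n-\eps)}$ such words. We may therefore assume that all digits are $\la1$, and that $\Omega$ is regular.

For $t<n$ let $w[0,t]$ be the longest prefix with $q\le\delta^{-t}$, and let $w[0,n]=w$. Define $w[s,t]$ by $w[0,t]=w[0,s]\,w[s,t]$; it has size $t-s$. Put
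\[
g_t=g_0^{w[0,t]},\qquad z_t=g_t(0).
\]
By Lemma \ref{curve}(ii), $\|g_t\|\la1$. By Lemma \ref{farey}, $\HH(w[s,t])\le2(t-s)$.

\begin{thm}\label{equi}
One has $\lambda=\lambda^*=1$. Moreover, given $\eps>0$, every extremal family of sufficiently large size $n$ satisfies
\[
\HH\big(w[n-1,n],\,[z_n]_1\big)\ge3-\eps .
\]
\end{thm}

The value $3$ is the largest possible. Thus the final block of the word and the final height of the curve are jointly equidistributed, up to small powers of $\delta$. We first record what extremality implies.

\begin{lem}\label{basic}
In an extremal family let $v=w[s,t]$.
\begin{enumerate}
\item[\rm(a)] $\HH(v\mid w[0,s])=\lambda(t-s)$.
\item[\rm(b)] Let $Z$ be a function of $w[0,s]$. Suppose that on each fibre of $Z$ the curves $g_s$ differ by $\la\delta^{t-s}$ on $D$. Then $\HH(v\mid Z)=\lambda(t-s)$. Hence $w[0,s]$ and $v$ have zero mutual information given $Z$.
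\item[\rm(c)] The word $v$ determines $[g_s(x_v)]_{t-s}$. Given $v$, the variables $[g_s(x_v)]_{t-s+b}$ and $[z_t]_b$ determine each other, for every $b\ge0$.
\item[\rm(d)] $\HH([x_v]_r\mid w[0,s])\ge r/2$ for $0<r\le2(t-s)$.
\item[\rm(e)] If $t-s\ge1$ and $t+1\le n$, then $\HH(w[t,t+1]\mid v)=\lambda+\HH([z_t]_1\mid v)$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition of $\lambda$ gives $\le$ in (a) for all $s<t$. The chain rule and $\HH(w)=\lambda n$ then force equality.

In (b), let $\bar g$ be one of the curves $g_s$ in a fibre. By Lemma \ref{curve}(i), every $v$ occurring in that fibre has $\|\bar g^v\|\la1$. So $\HH(v\mid Z)\le\lambda(t-s)$, and (a) gives the reverse inequality.

Claim (c) follows from $z_t=\pm q_v(g_s(x_v)-R_v(0))$ and $|z_t|\la1$.

By Lemma \ref{farey}, $[x_v]_r$ determines $w[s,s+r/2]$. So (d) follows from (a).

For (e), Lemma \ref{curve}(i) shows that $(v,[z_t]_1)$ fixes $g_t$ to precision $\la\delta$. By (b), $\HH(w[t,t+1]\mid v,[z_t]_1)=\lambda$. Conversely, $w[t,t+1]$ fixes the value of $g_t$ at one point to precision $\la\delta$, by (c). Together with $v$, it therefore determines $[z_t]_1$.
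\end{proof}

Define
\[
\gamma=\inf_{R\ge1}\ \liminf_{n\to\infty}\ \inf\ \HH([z_n]_1\mid w[n-R,n]),
\]
where the inner infimum runs over the extremal families of size $n$. If such families exist, then $0\le\gamma\le1$. The prefixes $w[0,t]$ of an extremal family again form an extremal family. After rescaling, we obtain the following: for fixed $s,b,\eps>0$ and all sufficiently large $t$, every extremal family of size at least $t$ satisfies
\begin{equation}\label{gam}
\HH([z_t]_b\mid w[t-s,t])\ge\gamma b-\eps .
\end{equation}

The proof of Theorem \ref{equi} splits into three statements. In the last two we assume that extremal families exist.

\begin{pro}\label{dual}
$\lambda^*\le\lambda$.
\end{pro}

\begin{pro}\label{pos}
$\gamma>0$.
\end{pro}

\begin{pro}\label{boot}
$\gamma\notin(0,1)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{equi}]
If there is no extremal family, then $\lambda=1$ and Proposition \ref{dual} completes the proof. Otherwise $\gamma=1$. By Lemma \ref{basic}(e) and \eqref{gam}, for large $n$,
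\[
2\ge\HH(w[n-1,n])\ge\lambda+1-\eps/2 .
\]
Hence $\lambda=1$, and so $\lambda^*=1$. Adding \eqref{gam} with $t=n$ and $s=b=1$ gives the last assertion.
\end{proof}

\subsection{Technical proofs}

\begin{proof}[Proof of Proposition \ref{dual}]
Suppose that $\lambda^*>\lambda$. Then there are a point $P$ of height $\la1$, a slope $S$, and a set $\Omega$ of $\approx\delta^{-\lambda^*}$ words $w$ of size $1$ with $|S_w(P)-S|\la\delta$.

If $w=uv$, then $G_vP$ has height $\la1$. By \eqref{coc}, $|S_v(P)-S|\la1/q_v$, and $v$ fixes $S_u(G_vP)$ to precision $\la1/q_u$. So the dual count applies to suffixes, and also to the part of a word that precedes a given suffix.

There are $O(A)$ letters with digit at most $A$. Hence $\la\delta^{-\lambda^*+\eps(\lambda^*-1)}$ words of $\Omega$ contain a digit $a\ge\delta^{-\eps}$. Since $\lambda^*>1$, we may assume that all digits are $\la1$ and that $\Omega$ is regular. As in Lemma \ref{basic}(a), we get
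\begin{equation}\label{back}
\HH(w[s,t]\mid w[t,1])=\lambda^*(t-s).
\end{equation}

Fix $0<b<1/2$. For each value $(u,v)$ of $(w[0,b],w[b,2b])$, choose a word $w\in\Omega$ that realizes it. There are $\approx\delta^{-\lambda^*b}$ words $u'$ with $u'\,w[b,1]\in\Omega$. By \eqref{mult} and Lemma \ref{farey}, $[y_{w[0,b]}]_r$ determines $w[b-r/2,b]$ for $r\le 2b$. So \eqref{back} shows that at least half of these $u'$ satisfy $|y_u-y_{u'}|\ga1$.

For such $u'$, formula \eqref{slope} can be written as
\[
S_u(x,z)-S_{u'}(x,z)=\frac{y_u-y_{u'}}{(1+y_ux)(1+y_{u'}x)}\,\big(z-k(x)\big).
\]
Here the curve $k$ depends only on $(u,u')$, and $\|k\|\la1$. By \eqref{coc}, the left side is $\la\delta^b$ at the point $G_{w[b,1]}P$. This point is thus within $\la\delta^b$ of the graph of $k$. It is the image under $G_v$ of a point of height $\la1$, so $\|k^v\|\la1$.

Consequently each pair $(u,u')$ occurs with $\la\delta^{-\lambda b}$ words $v$. Counting the triples $(u,u',v)$ in two ways gives
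\[
\HH(w[0,2b])+\lambda^*b\le2\HH(w[0,b])+\lambda b .
\]
The ratio $\HH(w[0,b])/b$ therefore grows by at least $(\lambda^*-\lambda)/2$ each time $b$ is halved. This is impossible, as it never exceeds $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
Fix $R\ge1$, take an extremal family of size $n\ge100R$, and put $\Gamma=\HH([z_n]_1\mid w[n-R,n])$. We bound $\Gamma$ below by a constant independent of $R$.

Let $R\le s\le8R$, $t=n-s$ and $v=w[t,n]$. Let $p$ be the member of the pencil of $w[0,t]$ with $p(0)=z_t$. It differs from $g_t$ by $\la\delta^t$, and each of its derivatives is $\la1$. By Lemma \ref{basic}(c),
\begin{equation}\label{val}
\HH([p(x_v)]_{s+1}\mid v)\le\Gamma .
\end{equation}
Put $m=4m_0$, and define the discretized jets
\[
\mathcal J_{r,b}(x)=\big([p^{(j)}(x)]_{b-jr}\big)_{0\le j\le m}.
\]
For $r\ge s/(2m_0)$ and $b\le s+1$, we have $(m+1)r\ge b$. By Taylor's formula, the jet then describes $p$ to precision $\la\delta^b$ at distance $\la\delta^r$ from $x$. We claim that
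\begin{equation}\label{jet}
\HH\big(\mathcal J_{r,s+1}(x_v)\mid\mathcal J_{r,s}(x_v),v\big)\le(m+1)\Gamma\qquad\text{for }s/(2m_0)\le r\le s .
\end{equation}

Write $v=v_1v_2$ with $v_1=w[t,t+r/2]$. Let $Z=(v_1,\mathcal J_{r,s}(x_{v_1}))$ and $X=\mathcal J_{r,s+1}(x_{v_1})$. Since $|x_v-x_{v_1}|\la\delta^r$, the left side of \eqref{jet} is at most $\HH(X\mid Z)$.

Given the prefix $w[0,t+r/2]$, draw independent copies $V_0,\dots,V_m$ of $v_2$. On this larger probability space, $\HH$ denotes the limit of normalized Shannon entropy. The variable $Z$ fixes $g_{t+r/2}$ to precision $\la\delta^{s-r/2}$. By Lemma \ref{basic}(b), each $V_i$ has zero mutual information with the prefix given $Z$. The same is true of the whole tuple, because the $V_i$ are independent given the prefix. So $\HH(X\mid Z)=\HH(X\mid Z,V_0,\dots,V_m)$.

By Lemma \ref{basic}(d), with probability $1-o(1)$ the points $x_{v_1V_i}$ are at mutual distances $\approx\delta^r$. In that event, Lagrange interpolation recovers $X$, up to $\la1$ choices, from these points and the $m+1$ values $[p(x_{v_1V_i})]_{s+1}$. By \eqref{val}, each value has conditional entropy at most $\Gamma$. This proves \eqref{jet}.

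Now $\mathcal J_{r,s+1}(x_v)$ determines $\mathcal J_{r-1/m,s}(x_v)$, and $v$ determines $\mathcal J_{s,s}(x_v)$. Apply \eqref{jet} at most $ms$ times, lowering $r$ from $s$ until $r\le s/(2m_0)$. We find that the derivatives $p^{(j)}(x_v)$ with $j\le m_0$, taken to precision $\delta^{s/2}$, have entropy at most $m(m+1)s\Gamma$ given $v$.

By Lemma \ref{sep}, these derivatives and $v$ determine $w[t-\beta s,t]$, where $\beta=1/(3C_0)$. Thus
\[
\HH\big(w[n-(1+\beta)s,\,n-s]\ \big|\ w[n-s,n]\big)\le m(m+1)s\Gamma .
\]
Sum this over $s=R(1+\beta)^k$, stopping when the block $w[n-R',n]$ so obtained first has $R'\ge4R$. Using Lemma \ref{basic}(a), we get
\[
R'\le\HH(w[n-R',n])\le2R+m(m+1)R'\Gamma/\beta .
\]
Hence $\Gamma\ge\beta/(2m(m+1))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Suppose that $0<\gamma<1$. Let $\eps_0$ be given by Theorem \ref{bourgain} for $d=2\gamma$ and $\beta=\gamma/2$, and let $\eps$ be small compared with $\eps_0$. Fix an integer $R\ge2$, then a large integer $R'$, and then an extremal family of very large size $n$. We shall prove that
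\begin{equation}\label{gain}
\HH([z_n]_1\mid w[n-R,n])\ge\gamma+\eps_0 .
\end{equation}
Since $R$ is arbitrary, this contradicts the definition of $\gamma$.

\emph{Step 1: the slope has entropy.} By the chain rule, Lemma \ref{basic}(e) and \eqref{gam},
\[
\HH(w[n-R',n])\ge R'(\lambda+\gamma-\eps).
\]
Now expand the same entropy from right to left, in blocks of size $1$. The last $R$ blocks contribute at most $2R$. So if $R'$ is large, there is an integer $s\in[R,R')$ for which
\[
u=w[n-s-1,n-s],\quad v=w[n-s,n]\qquad\text{satisfy}\qquad\HH(u\mid v)\ge\lambda+\gamma-2\eps .
\]
Put $g=g_{n-s}$. By \eqref{coc}, $g'(x_v)$ is within $\la\delta$ of $S_u(x_v,g(x_v))$. The word $v$ fixes the point $(x_v,g(x_v))$ to precision $\la\delta^s$. Hence $(u,v)$ determines $[g'(x_v)]_1$, while $\HH(u\mid v,[g'(x_v)]_1)\le\lambda^*$. Proposition \ref{dual} gives
\begin{equation}\label{sl}
\HH([g'(x_v)]_1\mid v)\ge\gamma-2\eps .
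\end{equation}

\emph{Step 2: the final height is a linear projection.} Write $v=v_1v_2$ with $v_1=w[n-s,n-s/2]$. Put
\[
Z=(v_1,[g(x_{v_1})]_s),\quad X=\delta^{-s}g(x_{v_1})-[g(x_{v_1})]_s,\quad Y=g'(x_{v_1}),\quad\theta=\delta^{-s}(x_v-x_{v_1}).
\]
Then $|X|,|Y|,|\theta|\la1$, and $v$ determines $Z$. Taylor's formula gives
\[
\delta^{-s}g(x_v)=[g(x_{v_1})]_s+X+\theta Y+O(\delta^{s-o(1)}),\qquad g'(x_v)=Y+O(\delta^{s-o(1)}).
\]
By Lemma \ref{basic}(c), given $v$ the variables $[z_n]_r$ and $[X+\theta Y]_r$ determine each other for $0\le r\le1$.

The variable $Z$ fixes $g^{v_1}$ to precision $\la\delta^{s/2}$. Write $\Pi_r=([X]_r,[Y]_r)$, which is a function of $w[0,n-s/2]$. Lemma \ref{basic}(b) yields
\begin{equation}\label{ind}
\HH(\Pi_r\mid Z)=\HH(\Pi_r\mid Z,v_2)=\HH(\Pi_r\mid v).
\end{equation}
By \eqref{sl} and \eqref{gam}, and because $(u,v)$ determines $[Y]_1$,
\[
\HH(\Pi_1\mid Z)\ge\HH([Y]_1\mid v)+\HH([z_n]_1\mid u,v)\ge2\gamma-3\eps .
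\]
For $0\le r\le1$ we also have
\[
\HH(\Pi_r\mid Z)\ge\HH([z_n]_r\mid v)\ge\gamma r-2\eps,\qquad\HH([\theta]_r\mid Z)\ge r/2 .
\]
The first bound is \eqref{gam}, applied on a finite grid of values of $r$. The second is Lemma \ref{basic}(d) for $v_2$, since $x_v=M_{v_1}(x_{v_2})$.

\emph{Step 3: the projection theorem.} Fix a fibre of $Z$. Let $A$ be the set of points $(X,Y)$ on it, and let $\mu$ be the law of the direction $(1,\theta)$. After rescaling by a factor $\approx1$, regularity and the three bounds above give the hypotheses of Theorem \ref{bourgain}.

For each value of $v_2$, let $A'\subset A$ be the set of points that occur with it. By \eqref{ind}, $\mathcal N_\delta(A')\approx\mathcal N_\delta(A)$. So for some $v_2$, the variable $[X+\theta Y]_1$ takes $\ga\delta^{-\gamma-\eps_0}$ values on $A'$. By regularity, $\HH([z_n]_1\mid v)\ge\gamma+\eps_0$. Since $s\ge R$, this implies \eqref{gain}.
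\end{proof}

\section{Local time for $\alpha\in(0,1]$}

We first turn the equality $\lambda=1$ into a bound for neighbourhoods of level sets.

\begin{lem}\label{cover}
For every $\eps>0$ there is $\eta>0$ with the following property. For small $h$ there is a set $E_h\subset I$, of measure $O_A(h^A)$ for every $A$, such that for every curve with $\|g\|\le h^{-\eta}$ and every interval $J\subset I$, the set
\[
\{x\in J\setminus E_h:|f(x)-g(x)|\le h\}
\]
is covered by $h^{-\eps}(1+|J|^{1/2}/h)$ intervals of length $h^2$. Consequently
\begin{equation}\label{tube}
|\{x\in J:|f(x)-g(x)|\le h\}|\ll_\eps h^{1-\eps}|J|^{1/2}.
\end{equation}
The bound \eqref{tube} also holds for all constant $g$.
\end{lem}

\begin{proof}
Put $K=h^{-\eta}$. Let $E_h$ be the set of $x$ that have a prefix $u$ with $q_u\le1/h$ whose tail $\xi=T^{|u|}x$ satisfies $\max(|f(\xi)|,|f(T\xi)|)>K$. Its measure is as claimed, by Lemmas \ref{farey} and \ref{R}.

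Let $x$ be in the set to be covered, and let $u$ be its longest prefix with $q_u\le1/h$. Put $h'=hq_u$. The next digit is $\gg1/h'$, so $|\xi|\ll h'$. By \eqref{ren}, $|f(\xi)-g^u(\xi)|\ll h'$, and hence $\|g^u\|\ll K$. Since $f(\xi)=\log(1/|\xi|)+O(K|\xi|)$, we get
\[
\log(1/|\xi|)=g^u(0)+O(Kh').
\]
This confines $\xi$ to two intervals of length $O(Kh'^2)$. So $x$ lies in two intervals of length $O(Kh^2)$ that depend only on $u$.

It remains to count the words $u$. Let $Q=\min(|J|^{-1/2},1/h)$, and let $u_1$ be the longest prefix of $u$ with $q_{u_1}\le Q$. By Lemma \ref{farey} there are $O(\log^2(1/h))$ choices for $u_1$. If $u\ne u_1$, Lemma \ref{curve}(ii),(iii) leaves $O(K)$ choices for the next letter. The rest of $u$ has denominator $O(1/(hQ))$. By Theorem \ref{equi}, it can be chosen in at most $h^{-\eps/2}/(hQ)$ ways if $\eta$ is small. This proves the covering statement.

The bound \eqref{tube} follows when $|J|\ge h^2$, and it is trivial otherwise. For constants larger than $h^{-\eta}$, it follows from the fact that $f\in L^p$ for all $p$.
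\end{proof}

Fix a smooth even function $\varphi\ge0$, supported in $[-1,1]$, with $\int\varphi=1$ and $\varphi(0)>0$. Put $\varphi_h=h^{-1}\varphi(\cdot/h)$ and $\psi_h=\varphi_{h/2}-\varphi_h$. The key estimate is the following cancellation, which holds uniformly in the curve.

\begin{pro}\label{LP}
There is $\eta>0$ such that, for all small $h$, all curves with $\|g\|\le h^{-\eta}$ and all intervals $J\subset I$,
\[
\Big|\int_J\psi_h(f-g)\,dx\Big|\le h^\eta .
\]
\end{pro}

\begin{proof}
Choose an integer $n\ge2$ for which Theorem \ref{equi} holds with $\eps=1/10$, and write $h=\delta^{n+1}$. If the statement fails, then along a sequence we have $\|g\|\la1$ and $|\int_J\psi_h(f-g)|\ga1$.

\emph{Step 1: an extremal family.} Partition $J$ according to the longest prefix $w$ with $q_w\le\delta^{-n}$. The tails that belong to $w$ form an interval $J_w\subset Y_w$, and $|J_w|\ll q_w\delta^n$. By \eqref{ren}, the integral equals $\sum_wq_w^{-1}\mathcal I_w$, where
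\[
\mathcal I_w=\int_{J_w}\psi_{h\ell_w(\xi)}\big(f(\xi)-g^w(\xi)\big)\,\frac{d\xi}{1+y_w\xi}.
\]
If $\|g^w\|$ is large compared with $1+\|g\|$, then $|g^w|\gg\|g^w\|$ throughout $D$, by Lemma \ref{curve}(i). Since $f\in L^p$ for all $p$, we may discard all words except those with $\|g^w\|\la1$.

For the remaining words, \eqref{tube} gives $|\mathcal I_w|\la(q_w\delta^n)^{1/2}$, and $\la Q$ of them have $q_w\le Q$. The words with $q_w\le\delta^{-n+\eps}$ thus contribute $\la\delta^{\eps/2}$, for every $\eps>0$. Therefore $\approx\delta^{-n}$ words of size $n$ satisfy $|\mathcal I_w|\ga1$. They form an extremal family $\Omega$.

\emph{Step 2: linearization.} Divide $I$ into equal intervals $U$ of length $\rho\asymp\delta^{2/3}$, with left endpoints $\xi_U$. Put
\[
\Lambda_U(A,B,\sigma)=\int_U\psi_\sigma\big(f(\xi)-A-B(\xi-\xi_U)\big)\,d\xi .
\]
Let $w\in\Omega$. Each $U$ contributes $\la\rho^{1/2}$ to $\mathcal I_w$, by \eqref{tube}. Apart from a negligible set, only $\la\rho^{-1/2}$ intervals contribute at all, by Lemma \ref{cover} at resolution $\rho^{1/2}$. Hence $\approx\rho^{-1/2}$ intervals $U\subset J_w$ each contribute $\ga\rho^{1/2}$ in absolute value.

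On such an interval, replace $g^w$ by its tangent at $\xi_U$, and replace $\ell_w$ by $\ell_w(\xi_U)$. Since $\rho^2\asymp\delta^{4/3}$, the bound \eqref{tube} shows that the error is $\la\delta^{1/3}\rho^{1/2}$. So
\begin{equation}\label{bad}
|\Lambda_U(A,B,\sigma)|\ga\rho^{1/2}\quad\text{at}\quad A=g^w(\xi_U),\quad B=(g^w)'(\xi_U),\quad\sigma=h\ell_w(\xi_U)\approx\delta .
\end{equation}
For the same reason, this lower bound persists when $A$, $\rho B$ and $\sigma$ are changed by a sufficiently small amount $\approx\delta$. In particular, we may round $\sigma$ to one of $\la1$ values.

\emph{Step 3: few lines satisfy \eqref{bad}.} We claim that, for $1\le K\la1$ and $\sigma\approx\delta$,
\begin{equation}\label{L2}
\int_{-K}^K\int_\R|\Lambda_U(A,B,\sigma)|^2\,dA\,dB\la\rho\,\delta^{1/2}.
\end{equation}
Take a smooth, compactly supported $\omega\ge\mathbf 1_{[-1,1]}$. The left side is at most $\iint_{U\times U}k(\xi,\xi')\,d\xi\,d\xi'$, where
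\[
k(\xi,\xi')=\int(\psi_\sigma*\psi_\sigma)\big(f(\xi)-f(\xi')-B(\xi-\xi')\big)\,\omega(B/K)\,dB .
\]
Let $r=\max(|\xi-\xi'|,\delta)$. Then $k$ vanishes unless $|f(\xi)-f(\xi')|\la r$. Also $|k|\la\delta r^{-2}$, because $\psi_\sigma*\psi_\sigma$ has integral zero. By \eqref{tube}, the relevant pairs in one dyadic range of $r$ have measure $\la\rho r^{3/2}$. Summing over $r$ proves \eqref{L2}.

By Chebyshev's inequality, for each $U$ the pairs $(A,B)$ that satisfy the lower bound in \eqref{bad} have measure $\la\delta^{1/2}$. A cell $([A]_1,[B]_{1/3})$ has area $\delta^{4/3}$. By the persistence noted in Step 2, the number of triples $(U,[A]_1,[B]_{1/3})$ arising in \eqref{bad} is
\[
\la\rho^{-1}\delta^{1/2-4/3}\approx\delta^{-3/2}.
\]

\emph{Step 4: a double count.} We count the triples $(w[n-1,n],[z_n]_1,U)$ with $w\in\Omega$ and $U$ as in \eqref{bad}. By Theorem \ref{equi} and Step 2, there are $\ga\delta^{-3+1/10-1/3}$ of them.

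Conversely, fix $(U,[A]_1,[B]_{1/3})$. The suffix $v=w[n-1/3,n]$ satisfies $|S_v(\xi_U,A)-B|\la\delta^{1/3}$, by \eqref{coc}. Since $\lambda^*=1$, there are $\la\delta^{-1/3}$ choices for $v$. There are $\la\delta^{-4/3}$ choices for $w[n-1,n-1/3]$. Finally, $w[n-1,n]$, $U$ and $[A]_1$ leave $\la1$ choices for $[z_n]_1$, by Lemma \ref{curve}(i). So the number of triples is $\la\delta^{-3/2-5/3}$.

This is a contradiction, because $\frac32+\frac53=\frac{19}6<\frac{10}3-\frac1{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{LP}, the limit
\[
\mathcal L(g,J)=\lim_{k\to\infty}\int_J\varphi_{2^{-k}}(f-g)\,dx
\]
exists. For dyadic $h$ we have
\begin{equation}\label{rate}
\mathcal L(g,J)=\int_J\varphi_h(f-g)\,dx+O(h^\eta),
\end{equation}
uniformly in $J$ and in bounded sets of curves. The estimate is also uniform over all constants $g=c$. Indeed, if $|c|>h^{-\eta}$, then the integral in Proposition \ref{LP} is $O(h)$, since $f\in L^p$ for all $p$.

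The integral in \eqref{rate} is $O(h^{-2})$-Lipschitz in $g$, for the uniform norm, and in the endpoints of $J$. Optimizing in $h$ shows that $\mathcal L$ is bounded and jointly H\"older continuous on these sets of curves.

The function $c\mapsto\mathcal L(c,J)$ is the uniform limit of the mollifications of the distribution of $f|_J$. It is therefore the density of that distribution. An interval $[0,t]$ for $F$ corresponds to at most two subintervals of $I$, and this gives $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
\emph{Upper bounds.} The Liouville numbers have dimension $0$, so the part of the graph above them has dimension at most $1$.

Let $x$ be any other point. Its successive denominators satisfy $q_{j+1}\le q_j^{C}$ for large $j$, with $C$ depending on $x$. Summing the series, we get $|f(T^{|u|}x)|\ll_x\log q_u$ for its long prefixes $u$.

By \eqref{fe} and Lemma \ref{R}, $|f(x)-R_u(0)|\le q_u^{-1+\eps}$ for all long prefixes. So $(x,f(x))$ lies in one of $O(q_u^{1+\eps})$ squares of side $q_u^{-2}$ that depend only on $u$. The series $\sum_uq_u^{1+\eps-2d}$ converges for $d>(3+\eps)/2$. This gives the upper bound in (i).

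If moreover $f(x)=g(x)$, then \eqref{ren} gives $\|g^u\|\ll_x\log q_u$. Since $\lambda=1$, for each $d>1/2$ there is $\eta>0$ such that $\sum|I_u|^d$ converges when taken over the words with $\|g^u\|\le q_u^\eta$. This proves (ii).

\emph{Lower bounds.} Lift Lebesgue measure to the graph. By \eqref{tube}, every square of side $r$ has mass $\ll_\eps r^{3/2-\eps}$. The mass distribution principle completes the proof of (i).

For (iii), let $\nu$ be the non-zero, non-atomic measure on $I$ with $\nu(J)=\mathcal L(c,J)$ for all intervals $J$. Apply \eqref{rate} and \eqref{tube} with $h\asymp|J|^{1/\eta}$. This gives $\nu(J)\ll_\eps|J|^{1/2-\eps}$. It remains to show that $f=c$ holds $\nu$-almost everywhere.

Suppose that $q_u$ is large and $\|c^u\|\ge q_u^{1/2}$. Then $|c^u|\gg q_u^{1/2}$ throughout $D$. Use \eqref{rate} with $h\asymp q_u^{-3/\eta}$, together with \eqref{ren} and the $L^p$ bounds for $f$. We get $\nu(I_u)\ll q_u^{-3}$, which is summable over all words.

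By the Borel--Cantelli lemma, for $\nu$-almost every $x$ all long prefixes satisfy $\|c^u\|<q_u^{1/2}$. The partial sums $R_u(T^{|u|}x)$ of the series then differ from $c$ by $O(q_u^{-1/2})$. So the series converges to $c$, and (iii) follows.

\emph{Proof of (iv).} Here $\chi=-1$. For large $a$, the letter $(1,a)$ is full, meaning that $Y_{(1,a)}=I$, and so is every string of such letters. Let $\|g\|\le K$, choose $a$ large in terms of $K$, and put $k=g^{(1,a)}$. Then
\[
k(0)=a(\log a-g(1/a))\ge a,\qquad\|k\|\ll k(0).
\]
Take $b=\lfloor e^{k(0)}+k'(0)\rfloor$. Taylor's formula gives
\[
k^{(1,b)}(0)=b(\log b-k(0))-k'(0)+O(1)=O(1).
\]
So $\|k^{(1,b)}\|\le K_0$, where $K_0$ does not depend on $K$. The digits $a$ and $b$ are bounded in terms of $K$.

Iterate this construction, starting from a constant $c$. For every sufficiently small $r$ we obtain a full word $u$ of even length with $q_u\asymp1/r$ and $\|c^u\|\le K_0$. The implied constants do not depend on $c$. Note that
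\[
(c+t/q_u)^u=c^u+t\ell_u/q_u .
\]
Put $\Theta(t)=\mathcal L(c^u+t\ell_u/q_u,I)$. By Fubini's theorem, $\int_{-K_1}^{K_1}\Theta\,dt\ge1/4$ for a large fixed $K_1$. The function $\Theta$ is uniformly bounded and uniformly H\"older on $[-K_1,K_1]$. It is therefore positive on a subinterval of definite length.

Changing variables in the integral over $I_u$, using \eqref{ren} and $\varphi(0)>0$, gives
\[
\mathcal L(c+t/q_u,I)\gg\Theta(t)/q_u .
\]
Thus, at distance $O(r)$ from any $c$, there is an interval of length $\gg r$ on which the density is positive. So the zero set of the density is porous, with a uniform constant, at all small scales around each of its points. Such a set has dimension less than $1$ \cite[Chapter 11]{Ma}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{sep}]
For linear forms $\ell,m$ with $\ell'm-\ell m'=\pm1$, one has $(\ell\log(\ell/m))''=1/(\ell m^2)$. So every member of the pencil of $u$ has second derivative $-\chi\kappa_u$, where
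\begin{equation}\label{kap}
\kappa_u=\sum_{j<|u|}\frac{\chi^{|u|-j-1}}{\ell_{(j)}\ell_{(j+1)}^2},\qquad
\kappa_{uv}=\kappa_v+\chi^{|v|}\,\frac{\kappa_u\circ M_v}{\ell_v^3}.
\end{equation}
The functions $\kappa_u$ are holomorphic and uniformly bounded on each half-plane $\Re\zeta\ge-d$ with $d<1$. If $a$ is the last digit of $u$, then on such a half-plane
\begin{equation}\label{asy}
\kappa_u(\zeta)=\frac1{a+\zeta}+O(|a+\zeta|^{-3}).
\end{equation}

Use \eqref{kap} to remove the common suffix $v$. If the two letters preceding $v$ have the same digit, then their signs are opposite, and we remove these letters too. The changes of variable and the factors involved distort derivatives of bounded order by at most $(Aq_v)^{O(1)}$. We are reduced to a function
\[
\Delta(\zeta)=\kappa_{u_1}(\zeta)-\kappa_{u_2}(\epsilon\zeta),\qquad\epsilon=\pm1,
\]
at a point with $\zeta,\epsilon\zeta\in D'$. Here $u_1,u_2$ are non-empty words with last digits $a_1,a_2$, and $a_1\ne a_2$ if $\epsilon=1$. It suffices to show that $\max_{j\le m_1}|\Delta^{(j)}(\zeta)|\gg A^{-2}$ for some fixed $m_1$.

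Suppose first that $a=\min(a_1,a_2)$ is large. Then \eqref{asy} gives $|\Delta(\zeta)|\gg a^{-2}$ if $\epsilon=1$, and $|\Delta'(\zeta)|\gg a^{-2}$ if $\epsilon=-1$.

Suppose next that $a$ is bounded, and that no $m_1$ gives a uniform positive lower bound. By Montel's theorem and the identity theorem, some sequence of these functions $\Delta$ tends to zero locally uniformly on a vertical strip containing the imaginary axis. We may assume that $\epsilon$ is constant along the sequence, and that each $a_i$ is either constant or tends to infinity. By \eqref{asy}, the limit on the imaginary axis has the form
\[
\frac1{a_1+\zeta}-\frac1{a_2+\epsilon\zeta}+O(|\zeta|^{-3}),
\]
where at most one of the two fractions is absent. In every case this has order $|\zeta|^{-1}$ or $|\zeta|^{-2}$ at infinity, so it is not identically zero. This contradiction completes the proof.
\end{proof}

\end{document}
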